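\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\co}{\mathrm{co}}
\newcommand{\pf}{\noindent{\bf Proof.} }
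\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Quasi-Hopf (Super)algebras of Drinfeld Type:\\[4pt]
a Three-Strand Criterion and Reduction to the Coradical}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.2in
\begin{center}{\bf Abstract}\end{center}

We show that a category of modules over a quasi-triangular quasi-Hopf (super)algebra with generic spectrum is the Knizhnik--Zamolodchikov category of a supergroup if and only if the irreducible constituents of its three-strand braid representations come from non-resonant Fuchsian systems. No formal parameter, classical limit or complete reducibility is assumed. For the quantum double of a Hopf algebra with bijective antipode, we prove that this property is inherited from the coradical. It follows that every upper triangular solution of the (graded) Yang--Baxter equation with generic diagonal is a twist of the Knizhnik--Zamolodchikov monodromy of a Lie superalgebra, and has the same Casimir invariants.

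\vskip.2in
\noindent{\bf Mathematics Subject Classifications (2020):} 17B37, 16T25, 18M15, 32G34

\section{Introduction}

Quasi-Hopf algebras were introduced by Drinfeld \cite{Dri90} to explain why the braid group representations of quantum groups agree with the monodromy of the Knizhnik--Zamolodchikov (KZ) equations \cite{Koh87}. He proved that every quasi-triangular quasi-Hopf deformation of an enveloping algebra over $\C[[h]]$ is a twist of a standard one, built from a Lie algebra and a Casimir tensor $t$ \cite{Dri91}. Gould, Zhang and Isaac \cite{GZI} constructed Casimir invariants for all quasi-triangular quasi-Hopf superalgebras and showed that twisting does not change them. Formal deformations therefore give no Casimir invariants or link polynomials beyond those of the standard algebras.

An R-matrix met in practice is a matrix of complex numbers, and need not come with a Lie algebra or a classical limit. Drinfeld's theorem says nothing about it. The numerical results that we know of mostly start from a given Lie algebra: Kazhdan and Lusztig treat simple Lie algebras \cite{KL,NT}, Varchenko \cite{Var} and Khoroshkin and Schechtman \cite{KS} treat algebras given by a Cartan matrix, and the interpolation categories are treated in \cite{EMVZ}. For classical Lie superalgebras there is a formal theorem \cite{Geer}. Closest to our point of view are Etingof and Gelaki \cite{EG}, who recover a supergroup and a tensor $t$ from an abstract braided category, provided that $\R^T\R=1$ on all products of simple modules.

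In this paper we determine when an algebra with generic spectrum is of Drinfeld's type. The criterion (theorem \ref{T1}) involves only the characters of the pure braid group on products of three simple modules. We then prove that, for the quantum double of a Hopf algebra, it suffices to verify the property on the coradical (theorem \ref{T2}). This settles the case of all pointed Hopf algebras with generic parameters (theorem \ref{T3}). In particular, let $R$ be an invertible upper triangular solution of the graded Yang--Baxter equation, with diagonal entries $q_{ij}$. If the numbers $q_{ij}q_{ji}$ generate a torsion-free group, then its braid group representations are the KZ monodromy of a module of the same dimension over a Lie superalgebra. Upper triangular solutions were listed in dimension three in \cite{Hie}; our result holds in every dimension.

Our method is to extend the braid representations to vector bundles on moduli spaces of stable rational curves and to prove that these bundles are trivial. The geometry of these spaces was applied to abstract fusion categories by Godfard \cite{God}. We do not prove that {\em every} algebra with generic spectrum satisfies the criterion, although we know of no exception.

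\section{Quasi-Hopf (Super)algebras of Drinfeld Type}

We work over $\C$. The finite-dimensional graded modules over a quasi-triangular quasi-Hopf (super)algebra $(A,\Delta,\Phi,\R)$, with even maps, form a rigid braided category. We write $a$ for its associativity constraint and $c$ for its braiding, so that $c^2$ is the action of $\R^T\R$. Throughout, $\cC$ denotes the subcategory generated by one module under sums, tensor products, duals and subquotients. Twisting $A$ replaces $\cC$ by an equivalent category. We also allow $\cC$ to be generated by a finite-dimensional Yetter--Drinfeld module over a Hopf algebra with bijective antipode. In both cases the pure braid group $P_n$ acts on each $X_1\ot\cdots\ot X_n$.

Fix an additive subgroup $\Lambda\subset\C$ with
\begin{equation}\label{nonres}
\Lambda\cap\Q=0,
\end{equation}
and put $\Gamma=\exp(2\pi i\Lambda)\cong\Lambda$. Every finitely generated torsion-free subgroup of $\C^\times$ has this form: take logarithms of a basis. We call $\cC$ {\em generic} if the eigenvalues of $c^2$ on every $X\ot Y$ lie in $\Gamma$.

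Let $\ft_n$ be the Lie algebra with generators $t_{ij}=t_{ji}$, $i\neq j$, and relations $[t_{ij},t_{kl}]=0=[t_{ij},t_{ik}+t_{jk}]$ for distinct indices. For subsets of $[n]=\{1,\dots,n\}$, with $I,J$ disjoint, set
\[
t_S=\sum_{i<j,\ i,j\in S}t_{ij},\qquad
t_{I,J}=\sum_{i\in I,\,j\in J}t_{ij}=t_{I\cup J}-t_I-t_J .
\]
A finite-dimensional $\ft_n$-module $M$ is {\em admissible} if every $t_S$ has its eigenvalues in $\Lambda$. The same then holds for $t_{I,J}$, because the last three operators commute. We write $\Mon(M)$ for the monodromy representation of $P_n$ defined by
\begin{equation}\label{KZ}
dW=\sum_{i<j}t_{ij}\,d\log(z_i-z_j)\,W .
\end{equation}

Consider the groupoid $\Pi_n$ whose objects are the bracketed orderings $p$ of $[n]$ and whose morphisms are the braids joining equal labels. Its vertex group is $P_n$. Objects $X_1,\dots,X_n$ of a braided category give a representation $p\mapsto X_p$ of $\Pi_n$. An admissible module $M$ gives a representation extending $\Mon(M)$, in which every $p$ goes to $M$ and the generating moves on adjacent blocks go to
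\begin{equation}\label{moves}
\big((IJ)K\to I(JK)\big)\mapsto\Phi_{KZ}(t_{I,J},t_{J,K}),\qquad
\big(IJ\to JI\big)\mapsto e^{\pi i\,t_{I,J}} .
\end{equation}
Here $\Phi_{KZ}(x,y)=W_1^{-1}W_0$, where $W_0\sim z^x$ and $W_1\sim(1-z)^y$ solve $W'=(\frac{x}{z}+\frac{y}{z-1})W$. This is Drinfeld's computation \cite{Dri90,Dri91}. It is valid numerically \cite{KL,NT} since, by (\ref{nonres}), no two eigenvalues of a $t_S$ differ by a non-zero integer.

Let $G$ be an affine algebraic supergroup with Lie superalgebra $\fg$, and let $z\in G$ satisfy $z^2=1$ and induce the parity automorphism. Denote by $\Rep(G,z)$ the category of finite-dimensional graded $G$-modules on which $z$ acts as the parity. Suppose that $t\in S^2\fg$ is even and $G$-invariant, and that its eigenvalues on each $X\ot Y$ lie in $\Lambda$. Then $\Phi_{KZ}(t_{12},t_{23})$ and $\R=e^{\pi it}$ define a new braided structure on $\Rep(G,z)$, which we denote by $\cD(G,z,t)$.

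\begin{Definition}
We say that $\cC$ is of Drinfeld type if it is equivalent, as a braided tensor category, to some $\cD(G,z,t)$.
\end{Definition}

We shall use Deligne's theorem \cite{Del02}: a finitely generated rigid symmetric tensor category, in which the length of $X^{\ot n}$ grows at most exponentially for every $X$, is equivalent to some $\Rep(G,z)$.

\section{Fuchsian Representations of Pure Braid Groups}

Let $\tau_S\in P_n$ be the full twist of the strands in $S$, defined up to conjugacy. The element $\tau=\tau_{[n]}$ is central.

\begin{Definition}
A finite-dimensional $P_n$-module is generic if every $\tau_S$ has its eigenvalues in $\Gamma$. It is Fuchsian if it is isomorphic to $\Mon(M)$ for an admissible $M$.
\end{Definition}

Fuchsian modules are generic. So are the modules $X_1\ot\cdots\ot X_n$ of a generic category, since a full twist is a product of commuting double braidings.

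Modulo translations, the configuration space of $n$ points is $\C^\times\times M_{0,n+1}$, where the first coordinate is $z_1-z_2$ and the first factor carries the loop $\tau$. A $P_n$-module $U$ is thus a local system on $M_{0,n+1}$ with an automorphism $\tau$. The boundary divisors $D_S$ of $\Mb_{0,n+1}$ are indexed by the sets $S\subset[n]$ with $2\leq|S|<n$. The monodromy around $D_S$ is $\tau_S\tau^{-1}$ if $1,2\in S$, and $\tau_S$ otherwise.

If $U$ is generic, the local system has a unique extension to a vector bundle $\overline{U}$ on $\Mb_{0,n+1}$ with a logarithmic connection whose residues $r_S$ have their eigenvalues in $\Lambda$. The functor $U\mapsto\overline{U}$ is exact \cite[II.5.4]{Del70}. By \cite[Appendix B]{EV},
\begin{equation}\label{chern}
c_1(\overline{U})=-\sum_S{\rm tr}(r_S)[D_S],\qquad
2\,{\rm ch}_2(\overline{U})=\sum_{S,S'}{\rm tr}(r_Sr_{S'})[D_S][D_{S'}],
\end{equation}
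where the second sum is over pairs of divisors which meet.

\begin{Proposition}\label{P1}
(i) A generic module $U$ is Fuchsian if and only if $\overline{U}$ is trivial. The functor $\Mon$ is fully faithful on admissible modules.

(ii) A $P_n$-module is Fuchsian if and only if its composition factors are.
\end{Proposition}

\pf For admissible $M$, equation (\ref{KZ}) is a logarithmic connection on the trivial bundle whose residues are, up to sign, $t_S$ or $t_S-t_{[n]}$. So this bundle is the extension of $\Mon(M)$. Morphisms of local systems extend to maps of trivial bundles on a projective variety, and these are constant. This gives full faithfulness.

Conversely, suppose $\overline{U}$ is trivial, and write $\tau=e^{2\pi iT}$ with the eigenvalues of $T$ in $\Lambda$. Then $T$ is a constant horizontal endomorphism. The global logarithmic one-forms on $\Mb_{0,n+1}$ are spanned by the forms $d\log\frac{z_i-z_j}{z_1-z_2}$. Adding $T\,d\log(z_1-z_2)$ to the equation of horizontal sections gives an equation (\ref{KZ}) with monodromy $U$. Flatness gives the relations of $\ft_n$, and the condition on the residues gives admissibility. This proves (i).

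By (\ref{chern}), the degree of $\overline{U}$ on any curve lies in $\Lambda\cap\Z=0$. If $U$ is Fuchsian and $U''=U/U'$, then $\overline{U''}$ is a quotient of a trivial bundle and has degree zero on all curves. Its classifying map to a Grassmannian is therefore constant, and $\overline{U'}$, $\overline{U''}$ are trivial. On the other hand, an extension of trivial bundles is trivial because $H^1(\Mb_{0,n+1},\cO)=0$. This proves (ii). \epf

\noindent{\bf Remark:} A generic module need not be Fuchsian. The symmetric square of the monodromy of the Legendre family on $M_{0,4}$ has unipotent local monodromy, and its extension contains a line bundle of degree one.
\medskip

Label the strands of $P_{n+1}$ by $0,1,\dots,n$. Then $P_{n+1}=F_n\rtimes P_n$, where the free group $F_n$ moves only strand $0$. The next result is a form of the known compatibility between the Long--Moody construction \cite{Long} and additive convolution \cite{DR}. We prove the version that we need.

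\begin{Proposition}\label{P2}
If $U$ is a Fuchsian $P_{n+1}$-module, then $H^1(F_n,U)$ is a Fuchsian $P_n$-module.
\end{Proposition}

\pf Let $U=\Mon(M)$. We have $\ft_{n+1}=\ff\rtimes\ft_n$, with $\ff$ free on the $t_{0i}$. Let $Z$ be the space of cocycles $f:\ff\to M$, identified with $M^n$ by $f_i=f(t_{0i})$. It is a $\ft_n$-module under $(xf)(y)=xf(y)-f([x,y])$.

For $S\subset[n]$ put $f_S=\sum_{i\in S}f_i$. The element $t_{0i}$ commutes with $t_{S\cup0}$ if $i\in S$, and with $t_S$ otherwise. Hence
\[
(t_Sf)_i=t_{S\cup0}f_i-t_{0i}f_S\quad(i\in S),\qquad
(t_Sf)_i=t_Sf_i\quad(i\notin S),
\]
and summing gives $(t_Sf)_S=t_Sf_S$. Thus the map $f\mapsto(f_S,(f_i)_{i\notin S})$ commutes with $t_S$, and on its kernel $t_S$ acts componentwise by $t_{S\cup0}$. So $Z$ is admissible.

Make $M\oplus Z$ into a $\ft_{n+1}$-module by letting $\ft_n$ act diagonally and setting $y(m,f)=(ym+f(y),0)$ for $y\in\ff$. Its monodromy is an extension of $\Mon(Z)$, on which $F_n$ acts trivially, by $U$. We obtain a $P_n$-equivariant connecting map
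\[
\partial:\Mon(Z)\longrightarrow H^1(F_n,U).
\]
By proposition \ref{P1}(ii) it suffices to show that $\partial$ is onto. A class in $H^1(F_n,U)$ is an extension of the trivial local system $\C$ by $U$ on the punctured $z_0$-line. Extend it to $\mathbb{P}^1$ with the eigenvalues of the residues in $\Lambda$. The resulting bundle is an extension of $\cO$ by $M\ot\cO$, so it is trivial. Its equation then has residues
$\left(\begin{smallmatrix}t_{0i}&f_i\\0&0\end{smallmatrix}\right)$
for some $f\in Z$, and the class is $\partial f$. \epf

Each of the ten boundary lines $D_S$ of $\Mb_{0,5}$ determines a copy of $P_3$ in $P_4$, up to conjugacy. For $|S|=2$ the strands in $S$ are tied together and braided with the other two. For $|S|=3$ only the strands in $S$ are braided.

\begin{Proposition}\label{P3}
A generic $P_4$-module $U$ is Fuchsian if its restrictions to these ten subgroups are.
\end{Proposition}

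\pf We first show that $\overline{U}$ is trivial on each $D_S$. Take a Laurent monomial in the $z_i-z_j$ as a local equation of $D_S$. It induces on $\overline{U}|_{D_S}$ a logarithmic connection whose residues are the $r_{S'}$ plus integer multiples of $r_S$, and so have eigenvalues in $\Lambda$. As $r_S$ is non-resonant, its monodromy is the action of loops in a punctured neighbourhood of $D_S$. It differs from the local system on $M_{0,4}$ attached to $U|_{P_3}$ only by powers of $\tau_S$ and $\tau$, which commute with it. Such a change adds to the connection logarithmic forms with horizontal coefficients, and does not alter the bundle. Hence $\overline{U}|_{D_S}$ is trivial.

Next we show that ${\rm ch}_2(\overline{U})=0$. Let $\Gamma_0\subset\Gamma$ be the free abelian group generated by the eigenvalues of the local monodromies, and let $h:\Gamma_0\to\Lambda$ be the logarithm. For $k,k'\in{\rm Hom}(\Gamma_0,\C)$ set
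\[
b(k,k')=\sum_{S,S'}(D_S\cdot D_{S'})\sum_{(\gamma,\gamma')}k(\gamma)k'(\gamma'),
\]
where $(\gamma,\gamma')$ runs over the joint eigenvalues of the commuting monodromies around $D_S$ and $D_{S'}$. This is a symmetric bilinear form, and $b(h,h)=2\,{\rm ch}_2(\overline{U})\in\Z$ by (\ref{chern}). If $k$ has integer values, then $h+k$ is another logarithm. It defines another extension, so $b(h+k,h+k)\in\Z$. It follows that $b(h,k)\in\Q\cap\Lambda=0$. Such $k$ span ${\rm Hom}(\Gamma_0,\C)$, and therefore $b(h,h)=0$.

Finally, consider the forgetful map $\pi:\Mb_{0,5}\to\mathbb{P}^1$. Its singular fibres consist of boundary lines, so $\overline{U}$ is trivial on them. Let $D$ be a boundary line which is a section of $\pi$. Then $\overline{U}(-D)$ has no cohomology on the singular fibres, and hence none on the general fibre. So $\pi_*\overline{U}(-D)=0$ and $R^1\pi_*\overline{U}(-D)$ is torsion. By the Riemann--Roch theorem its length is
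\[
-\chi(\overline{U}(-D))=-\dim U\cdot\chi(\cO(-D))=0 .
\]
Thus $\overline{U}$ is trivial on every fibre, and is pulled back from $\mathbb{P}^1$. Being trivial on $D$, it is trivial. \epf

\section{The Three-Strand Criterion}

\begin{Theorem}\label{T1}
For a generic category $\cC$ the following are equivalent:

(i) $\cC$ is of Drinfeld type;

(ii) all the $P_n$-modules $X_1\ot\cdots\ot X_n$ are Fuchsian;

(iii) for all simple $X,Y,Z$, the composition factors of the $P_3$-module $X\ot Y\ot Z$ are Fuchsian.
\end{Theorem}

The proof rests on two lemmas. Recall that an infinitesimal braiding on a symmetric monoidal category is a natural endomorphism $t_{X,Y}$ of $X\ot Y$ which commutes with the symmetry and satisfies $t_{X\ot Y,Z}=t_{13}+t_{23}$.

\begin{Lemma}\label{L1}
Suppose that (ii) holds for $n\leq4$. Then $\cC$ has a symmetric monoidal structure $(a^0,\sigma)$, with the same functor $\ot$ and the same unit, and an infinitesimal braiding $t$ with eigenvalues in $\Lambda$, such that
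\begin{equation}\label{factor}
a=a^0\,\Phi_{KZ}(t_{12},t_{23}),\qquad c=\sigma\,e^{\pi it}.
\end{equation}
\end{Lemma}

\pf Let $p\mapsto U_p$ be a representation of $\P i_n$'s underlying groupoid $\Pi_n$ whose $P_n$-module is Fuchsian. There are then an admissible $M$ and isomorphisms $\iota_p:U_p\to M$ identifying it with (\ref{moves}). Set
\[
t^p_{ij}=\iota_p^{-1}t_{ij}\,\iota_p,\qquad \kappa_{p'p}=\iota_{p'}^{-1}\iota_p .
\]
By full faithfulness these operators are independent of the choices and natural in $U$.

Let $\mathcal{B}$ be the image of $\C[P_n]$ in ${\rm End}\,U_p$. Every finite-dimensional $\mathcal{B}$-module is a subquotient of a sum of copies of $U_p$, so it is Fuchsian. Thus $t^p_{ij}$ is an endomorphism of the forgetful functor on $\mathcal{B}$-modules, that is, an element of $\mathcal{B}$. Likewise $\kappa_{p'p}$ is a braid composed with an element of $\mathcal{B}$. For $U_p=X_p$, all these operators are therefore morphisms of $\cC$, natural in the $X_i$. Moreover, tensoring with an idle object tensors them with its identity.

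Define $t$ and $\sigma=\kappa_{21,12}$ by the case $n=2$, and $a^0=\kappa_{1(23),(12)3}$ by the case $n=3$. Now consider a move $p\to p'$ of the form $(IJ)K\to I(JK)$ in $\Pi_n$. It lies in a copy of $\Pi_3$ which moves the blocks $I,J,K$. The restriction of (\ref{moves}) to this copy is the representation attached to the admissible $\ft_3$-module $(M;t_{I,J},t_{J,K},t_{I,K})$. By uniqueness, $\kappa_{p'p}$ is $a^0$ applied to the three blocks and tensored with identities. In the same way, for a crossing $IJ\to JI$, the operators $\kappa_{p'p}$ and $t^p_{I,J}$ are $\sigma$ and $t$ applied to the two blocks.

Since $\kappa_{p''p'}\kappa_{p'p}=\kappa_{p''p}$, the cases $n=2,3,4$ give $\sigma^2=1$, the hexagons and the pentagon. The maps $\kappa$ intertwine the $t^p_{ij}$, so $t$ is an infinitesimal braiding. Equation (\ref{factor}) is (\ref{moves}). Lastly, $t$ vanishes if one of its arguments is the unit object. As $\Phi_{KZ}(0,y)=\Phi_{KZ}(x,0)=1$, the triangle axiom is preserved. \epf

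It is not evident that the new structure has duals. We prove this by adapting the splitting argument of \cite[\S2]{Del02}, where duals are assumed. A related result for non-negligible objects is given in \cite{EP}.

\begin{Lemma}\label{L2}
The symmetric structure of lemma \ref{L1} is rigid.
\end{Lemma}

\pf The functor $\ot$ is exact, the unit $\one$ is simple, and $X^{\ot n}$ has length at most $(\dim X)^n$. The dimensions of the irreducible $S_n$-modules sum to at least $\sqrt{n!}$, so every $X$ is killed by some Schur functor.

Let $X$ be simple. The original duality gives a simple $Y$ and a non-zero map $\delta:\one\to X\ot Y$. We work with $\Z_2$-graded ind-objects and the symmetry $\sigma$ with the sign rule. Every non-zero commutative algebra $R$ is faithfully flat, since $\ot$ is exact and $\one\subset R$. Consider simple commutative algebras $R$ with decompositions
\[
X_R=L\oplus X',\qquad Y_R=L^*\oplus Y',\qquad\delta_R=\delta_L+\delta' ,
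\]
where $L=R^{r|s}$, the map $\delta_L$ is its coevaluation, and $\delta':R\to X'\ot_RY'$. One such datum is $R=\one$, $L=0$. A Schur functor which kills $X$ kills $L$, so we may choose $r+s$ maximal.

Suppose $\delta'\neq0$. It is injective because $R$ is simple. As $X',Y'$ are flat, $\delta'^{\ot n}\neq0$ for all $n$. This map is invariant under the diagonal action of $S_n$. Hence
\[
J_n=\{x\in\C[S_n]\,:\,(x\ot1)\delta'^{\ot n}=0\}
\]
is a proper two-sided ideal, and $J_n\subset J_{n+1}$. These ideals cannot contain both a symmetrizer and an antisymmetrizer, because a large Young diagram has a long row or a long column. After reversing the parities of $X'$ and $Y'$ if necessary, we may assume that they contain no symmetrizer.

Then $\delta'$ is a homogeneous non-nilpotent element of ${\rm Sym}_R(X'\oplus Y')$, so $\delta'-1$ is not invertible. Let $R'$ be a simple quotient in which $\delta'=1$. Over $R'$ we have linear forms $\varphi$ on $X'$ and $\psi$ on $Y'$ with $(\varphi\ot\psi)\delta'=1$. Put $x=(1\ot\psi)\delta'$ and $y=(\varphi\ot1)\delta'$. Then
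\[
\varphi(x)=\psi(y)=1,\qquad\delta'-x\ot y\in\ker\varphi\ot\ker\psi .
\]
This increases $r+s$, a contradiction. Hence $\delta_R=\delta_L$ and $L\neq0$.

After any base change, $L$ is spanned by the contractions of $\delta$ with linear forms on $Y$. So its two pull-backs to $R\ot R$ agree, and $L$ descends to a non-zero subobject of $X$. Thus $X_R=L$, and similarly $Y_R=L^*$. Now $\delta_R$ is a coevaluation. The corresponding evaluation is unique, so it descends too. Therefore $X$ is rigid.

For arbitrary $X$, the functor $-\ot X$ has a right adjoint $[X,-]$, exact in $X$, given by the original duality. The object $X$ is rigid for $a^0$ if and only if the canonical maps $Z\ot[X,\one]\to[X,Z]$ are invertible. These maps are natural in $X$, so the five lemma reduces us to simple objects. \epf

We can now prove theorem \ref{T1}. Clearly (i) implies (ii), and (ii) implies (iii) by proposition \ref{P1}. Assume (iii). Composition series of $X,Y,Z$ induce a $P_3$-stable filtration of $X\ot Y\ot Z$, so this module is Fuchsian for all $X,Y,Z$. Each of the ten restrictions of $X_1\ot\cdots\ot X_4$ is such a module or a multiple of one. By proposition \ref{P3}, (ii) holds for $n\leq4$.

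Lemmas \ref{L1} and \ref{L2} and Deligne's theorem identify $(\cC,a^0,\sigma)$ with some $\Rep(G,z)$. The natural endomorphism $t$ is given by an invariant even functional on $\cO(G)\ot\cO(G)$. Being an infinitesimal braiding, it is symmetric and is a derivation at the identity in each variable. So $t\in S^2\fg$, and (\ref{factor}) gives (i). \epf

\begin{Corollary}\label{C1}
Whether a generic category is of Drinfeld type depends only on the characters of $P_3$ on products of simple modules. It is of Drinfeld type whenever the composition factors of these $P_3$-modules are one-dimensional.
\end{Corollary}

Indeed, a generic one-dimensional module is Fuchsian, as one sees by taking logarithms. The second statement covers the hypothesis of \cite{EG}.

\section{Reduction to the Coradical}\label{S5}

Let $H$ be a Hopf algebra with bijective antipode. Hopf superalgebras are included by adjoining the parity as a group-like element. The modules of the quantum double are the Yetter--Drinfeld modules: $H$-modules with a coaction $\delta(x)=x_{(-1)}\ot x_{(0)}$ such that
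\begin{equation}\label{YD}
\delta(hx)=h_{(1)}x_{(-1)}S(h_{(3)})\ot h_{(2)}x_{(0)} .
\end{equation}
Their braiding is $c(x\ot y)=x_{(-1)}y\ot x_{(0)}$.

Let $H_0$ be the Hopf subalgebra generated by the coradical, that is, by the simple subcoalgebras. The spaces
\[
H_{\leq0}=H_0,\qquad H_{\leq k+1}=\Delta^{-1}(H_{\leq k}\ot H+H\ot H_0)
\]
form an exhaustive Hopf algebra filtration \cite{AC}. For a finite-dimensional Yetter--Drinfeld module $V$, set $V_{\leq j}=\delta^{-1}(H_{\leq j}\ot V)$. This is a comodule filtration, and it is a module filtration by (\ref{YD}). So $\gr V$ is a graded Yetter--Drinfeld module over $\gr H$. Keeping only the degree zero parts of the action and coaction, we obtain a Yetter--Drinfeld module $V^0$ over $H_0$.

\begin{Theorem}\label{T2}
If the category $\cS$ generated by $V^0$ is of Drinfeld type, then so is the category $\cC$ generated by $V$.
\end{Theorem}

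We first treat graded modules, of possibly infinite dimension. Let $K\subset\gr H$ be the subalgebra generated by $H_0$ and the matrix coefficients of the coaction on $\gr V$. It is a graded bialgebra with $K_0=H_0$, hence a Hopf algebra with bijective antipode. Write $\pi:K\to K_0$ for the projection, and put
\[
\vartheta(h)=h_{(1)}S\pi(h_{(2)}),\qquad B=\vartheta(K).
\]
By Radford's theorem \cite{Rad}, $B$ is a graded algebra in Yetter--Drinfeld modules over $K_0$, with $B_0=\C$, and multiplication $B\ot K_0\to K$ is bijective. We have $h=\vartheta(h_{(1)})\pi(h_{(2)})$.

Denote by $\cN$ the category of graded Yetter--Drinfeld modules $X=\bigoplus X_j$ over $K$ such that $X_j=0$ for $j\ll0$ and each $X_j$, regarded over $K_0$, belongs to $\cS$. It is closed under tensor products, subquotients and shifts of the grading.

\begin{Lemma}\label{L3}
For $W\in\cS$, placed in any one degree, the module $M(W)=K\ot_{K_0}W$ with the coaction determined by (\ref{YD}) belongs to $\cN$. Over $K_0$ it is isomorphic to $B\ot W$.
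\end{Lemma}

\pf The last statement follows from Radford's theorem, so we must show that $B_k\in\cS$. By (\ref{YD}), the map $(\vartheta\ot1)\delta:V^0\to B\ot V^0$ is a morphism of Yetter--Drinfeld modules over $K_0$. Its matrix coefficients therefore span a graded subobject of $B$ which is a quotient of the product of $V^0$ with its dual. Let $B'$ be the subalgebra that they generate. Then $B'K_0$ is a subalgebra containing the generators of $K$, so $B'=B$. Hence each $B_k$ is a quotient of a finite sum of tensor products of objects of $\cS$. \epf

For $X\in\cN$ set
\[
X^{\co}=\{x:\delta(x)\in K_0\ot X\}=\{x:(\vartheta\ot1)\delta(x)=1\ot x\}.
\]
This is a Yetter--Drinfeld module over $K_0$, with graded pieces in $\cS$. On products of such subspaces the braidings over $K$ and over $K_0$ agree. If $W$ is a $K_0$-comodule, then
\begin{equation}\label{coinv}
(W\ot X)^{\co}=W\ot X^{\co},
\end{equation}
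because $h\ot w\mapsto w_{(-1)}h\ot w_{(0)}$ is invertible on each $K_j\ot W$.

\begin{Proposition}\label{P4}
For $X_1,\dots,X_n\in\cN$, every graded piece of $X=X_1\ot\cdots\ot X_n$ is a Fuchsian $P_n$-module.
\end{Proposition}

\pf Shift the gradings so that all the $X_i$ lie in degrees $\geq0$, and write $X[d]$ for the piece of degree $d$. We use induction on $d$, for all $n$ and all $X_i$ at once. There is nothing to prove for $d<0$.

Let $E=M(\C)\cong B$, and let $Y$ be the kernel of the co-unit $E\to\C$. Then $Y\in\cN$ lies in degrees $\geq1$. Lowering its grading by one, we see from the inductive hypothesis that
\[
U=(Y\ot X)[d]
\]
is a Fuchsian $P_{n+1}$-module. As a $P_n$-module, $U$ is a sum of copies of the $X[d']$ with $d'<d$, so it is again Fuchsian. The space of cocycles $Z^1(F_n,U)$ is an extension of $H^1(F_n,U)$ by a quotient of $U$. By propositions \ref{P1} and \ref{P2}, it is a Fuchsian $P_n$-module.

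The group $F_n$ acts on $E\ot X$, and acts trivially on the quotient $\C\ot X$. We can therefore define
\[
\gamma:X[d]\longrightarrow Z^1(F_n,U),\qquad\gamma(v)(g)=(g-1)(1\ot v).
\]
This map is $P_n$-equivariant, since $P_n$ acts only on the factor $X$. So $X[d]/\ker\gamma$ is Fuchsian.

It remains to examine the kernel. For any $Z\in\cN$, the double braiding on $E\ot Z$ satisfies
\[
c^2(1\ot x)=c(x\ot1)=\vartheta(x_{(-1)})\ot x_{(0)} .
\]
It fixes $1\ot x$ exactly when $x\in Z^{\co}$. The double braiding of $E$ with $X_1\ot\cdots\ot X_k$ is an element of $F_n$. Hence any $v\in\ker\gamma$ lies in
\[
(X_1\ot\cdots\ot X_k)^{\co}\ot X_{k+1}\ot\cdots\ot X_n,\qquad k=1,\dots,n .
\]
Repeated use of (\ref{coinv}) gives $v\in X_1^{\co}\ot\cdots\ot X_n^{\co}$. On this space $P_n$ acts through the braiding of $\cS$, so $\ker\gamma$ is Fuchsian. By proposition \ref{P1}, so is $X[d]$. \epf

We now prove theorem \ref{T2}. Every $X\in\cC$ is a subquotient of a sum of tensor products of $V$ and its dual. Give it the induced filtration; then $\gr X\in\cN$. The braiding preserves the filtration on $X_1\ot\cdots\ot X_n$ and induces the braiding of $\gr X_1\ot\cdots\ot\gr X_n$. These two $P_n$-modules thus have the same composition factors, which are Fuchsian by proposition \ref{P4}. In particular $\cC$ is generic, and theorem \ref{T1} applies. \epf

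\section{Pointed Hopf Algebras and Upper Triangular R-matrices}

Recall that $H$ is pointed if its coradical is a group algebra. We assume nothing about the group, and $H$ need not be graded or generated by skew-primitive elements.

\begin{Theorem}\label{T3}
Let $V$ be a finite-dimensional Yetter--Drinfeld module over a pointed Hopf algebra. Suppose that the eigenvalues of $c^2$ on $V^0\ot V^0$ generate a torsion-free group $\Gamma$. Then, for any $\Lambda$ as in (\ref{nonres}) with $\exp(2\pi i\Lambda)=\Gamma$, the category $\cC$ generated by $V$ is equivalent to some $\cD(G,z,t)$, by an equivalence which preserves dimensions.
\end{Theorem}

\pf The module $V^0$ is graded by the group, and $c^2$ permutes the spaces $V^0_g\ot V^0_h$ by conjugating $(g,h)$ by $gh$. On an orbit of length $r$ its spectrum is stable under multiplication by the $r$-th roots of unity. So $r=1$, and the degrees occurring in $V^0$ commute.

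In the definition of $K$ we may then replace $H_0$ by the algebra of the abelian group that these degrees generate; the arguments of section \ref{S5} are unchanged. Now all simple objects of $\cS$ are one-dimensional. They are tensor products of the composition factors of $V^0$ and their inverses, so their double braidings are scalars in $\Gamma$. By corollary \ref{C1}, $\cS$ is of Drinfeld type, and hence so is $\cC$.

We turn to the dimensions. By proposition \ref{P4}, the construction of lemma \ref{L1} applies to $\cN$, degree by degree. In any bounded range of degrees the resulting operators are linear combinations of braids, so they are morphisms. Thus $\cN$ acquires a symmetric structure $(a^0,\sigma)$.

Let $\lambda$ run through the group, written additively, of one-dimensional objects of $\cS$ placed in some degree. Let $\mathcal{K}$ be the ring of series $\sum n_\lambda e^\lambda$ with finitely many terms below any given degree. Each $X\in\cN$ has a character $\ch X\in\mathcal{K}$, which counts its composition factors over $K_0$. The elements $\ch M(\lambda)=e^\lambda\ch E$ form a topological basis of $\mathcal{K}$.

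Fix $k$, and define the Adams operation
\[
\psi(X)=\sum_{\zeta^k=1}\zeta\,\ch(X^{\ot k})_\zeta ,
\]
where $(X^{\ot k})_\zeta$ is the $\zeta$-eigenspace of the cyclic permutation. As in any abelian symmetric monoidal category over $\C$ with exact tensor product, $\psi$ is additive on exact sequences and multiplicative on tensor products (cf.\ \cite{Hei}).

A one-dimensional subobject $\lambda$ in the lowest degree of $X$ gives a morphism $M(\lambda)\to X$. Its kernel begins in a higher degree, and its cokernel is smaller than $X$ in the lowest degree. So, modulo objects which begin in arbitrarily high degree, the class of $X$ is a combination of the classes of the $M(\lambda)$. It follows that $\psi(X)=\Psi(\ch X)$ for a continuous ring endomorphism $\Psi$ of $\mathcal{K}$.

Let $s_\lambda=\pm1$ be the value of $\sigma$ on the lowest line of $M(\lambda)^{\ot2}$. Then
\[
\Psi(e^\lambda)=\psi(M(\lambda))/\psi(E)=s_\lambda^{k-1}e^{k\lambda}\,v(\lambda),
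\]
where $v(\lambda)$ is $1$ plus terms of positive degree, and $v(j\lambda)=v(\lambda)^j$. The coefficients of $e^{-k\lambda}\psi(M(\lambda))$ are bounded by those of $(\ch E)^k$. Hence each coefficient of $v(\lambda)$ is bounded independently of $\lambda$. But the lowest non-constant term of $v(\lambda)^j$ is $j$ times that of $v(\lambda)$. We conclude that $v(\lambda)=1$.

For finite-dimensional $X\in\cN$, the trace of a $k$-cycle on $X^{\ot k}$ is therefore $m+(-1)^{k-1}m'$. Here $m$ and $m'$ count the composition factors over $K_0$ with $s_\lambda=1$ and $s_\lambda=-1$, so that $m+m'=\dim X$. The same holds for $X\in\cC$, because a permutation acts on $X^{\ot k}$ and on $(\gr X)^{\ot k}$ by the same linear combination of braids. Thus, for every $k$, the $S_k$-module $X^{\ot k}$ has the character of $(\C^{m|m'})^{\ot k}$. The image of $X$ in $\Rep(G,z)$ is then killed by exactly the same Schur functors as $\C^{m|m'}$. These determine the graded dimension \cite[1.9]{Del02}, so the image has dimension $(m|m')$. \epf

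Two exact functors from $\cC$ to vector spaces are isomorphic if they have the same dimensions on simple objects. So the equivalence of theorem \ref{T3} can be chosen to commute with the forgetful functors, and its tensor structure is then a twistor. More precisely, let $\hat A$ be the algebra of endomorphisms of the forgetful functor on $\cC$. Then $\hat A$ is a twist of Drinfeld's quasi-Hopf algebra for $(G,z,t)$, completed in the same way and regarded as an ungraded algebra.

\begin{Corollary}\label{C2}
Let $R\in{\rm End}(V\ot V)$ be an invertible solution of the (graded) Yang--Baxter equation which is upper triangular in a lexicographically ordered homogeneous basis $v_i\ot v_j$, with diagonal entries $q_{ij}$. Suppose that the $q_{ij}q_{ji}$ generate a torsion-free group. Then there are a finite-dimensional Lie superalgebra $\fg$, an invariant $t\in S^2\fg$ and a $\fg$-module $V'$ with $\dim V'=\dim V$ such that, for every $n$, the braid group representation on $V^{\ot n}$ is isomorphic to the monodromy of (\ref{KZ}) on $V'^{\ot n}$.
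\end{Corollary}

\pf The braiding has the form $c(v_i\ot y)=\sum_{j\leq i}g_{ij}y\ot v_j$. The $g_{ii}$ are invertible and upper triangular, with diagonal entries $(-1)^{[v_i][v_j]}q_{ij}$. The Faddeev--Reshetikhin--Takhtajan bialgebra of $c$ \cite[VIII.6]{Kas} has generators $T_{ij}$. The space $V$ is a Yetter--Drinfeld module over it, with braiding $c$, where $\delta(v_i)=\sum_jT_{ij}\ot v_j$ and $T_{ij}$ acts by $g_{ij}$.

The $T_{ij}$ with $j>i$ span a co-ideal and act by zero. Divide by them, and adjoin inverses of the group-like elements $T_{ii}$. We obtain a pointed bialgebra whose group-like elements are invertible, hence a pointed Hopf algebra, and $V$ is still a Yetter--Drinfeld module.

The standard flag in $V$ consists of subcomodules stable under the group. It induces a composition series of $V^0$, whose $j$-th factor has degree $T_{jj}$ and is acted on by $T_{ii}$ as $(-1)^{[v_i][v_j]}q_{ij}$. The eigenvalues of $c^2$ on $V^0\ot V^0$ are therefore the $q_{ij}q_{ji}$. Now apply theorem \ref{T3} and the observation which follows it. \epf

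\section{Casimir Invariants and Link Polynomials}

The centre of $\hat A$ is the algebra of natural endomorphisms of the identity functor of $\cC$. The Casimir invariants $C_m$ of \cite{GZI}, attached to a module $V$ and to $(\R^T\R)^m$, act on $X\in\cC$ as
\begin{equation}\label{Cm}
C_m=\big(1\ot({\rm ev}\circ c_{V,V^*})\big)\;a\;\big((c^2_{X,V})^m\ot1\big)\;a^{-1}\;(1\ot{\rm coev}) .
\end{equation}
They are thus preserved by every braided equivalence.

\begin{Proposition}\label{P5}
Suppose that $\cC$ is of Drinfeld type, as it is in the situations of theorems \ref{T2} and \ref{T3} and of corollary \ref{C2}.

(i) The centre of $\hat A$ is the algebra of natural endomorphisms of the identity of $\Rep(G,z)$. The $C_m$ are given by (\ref{Cm}) with $\Phi_{KZ}(t_{12},t_{23})$ in place of $a$ and with $\R=e^{\pi it}$.

(ii) The category $\cC$ is ribbon. Its invariant of a framed link, or of a framed link with one component cut open, is the value at $s=1$ of a meromorphic function of $s$ whose Taylor coefficients at $s=0$ are Vassiliev invariants.
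\end{Proposition}

\pf Part (i) is immediate. For (ii), let $C\in U(\fg)$ be the quadratic Casimir obtained by multiplying the two factors of $t$. It is fixed by the antipode, and $\Delta(C)=C\ot1+1\ot C+2t$. So $e^{\pi iC}$ is a ribbon structure.

Replace $t$ by $st$. On each module $\Phi_{KZ}(st_{12},st_{23})$ and its inverse are meromorphic in $s$, with poles only at resonant values. In particular they are regular at $s=0$ and $s=1$. Let $\nu(s)$ be the zigzag composite of the classical coevaluation, this associator and the classical evaluation. It is a natural endomorphism with $\nu(0)=1$. For simple $X$ the spaces ${\rm Hom}(\one,X\ot X^*)$ and ${\rm Hom}(X^*\ot X,\one)$ are one-dimensional, so rigidity of $\cC$ shows that $\nu(1)\neq0$ on $X$. Hence $\nu(1)$ is invertible on every module.

Correct the evaluation by $\nu(s)^{-1}$. The invariant of a given diagram is then meromorphic in $s$ and regular at $0$ and $1$. Since $c-c^{-1}$ vanishes at $s=0$, the $k$-th Taylor coefficient vanishes on diagrams with more than $k$ double points. \epf

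In particular, no R-matrix as in corollary \ref{C2}, and no quasi-Hopf twist of one, can separate two knots which have the same Vassiliev invariants.

\end{document}
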